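\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rto}{\nrightarrow}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\fl}[1]{\widehat{#1}}

\title{On the Existence of Greatest Normal Lax Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A normal lax extension of a set functor gives a sound and complete notion of
(bi)simulation, and larger extensions admit more bisimulations. Functors that
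preserve inverse images are known to have a greatest normal lax extension. We
show that a functor can have normal lax extensions without having a greatest
one, and that for labelled systems the known sufficient condition is necessary.
A functor $F$ preserves inverse images if and only if every power $F^A$ has a
greatest normal lax extension, and for finitary $F$ it suffices to consider
$F\times F$. We also prove that the monotone neighbourhood functor has exactly
four maximal normal lax extensions, two of which are symmetric. The proofs adapt
the representation of lax extensions by predicate liftings.
\end{abstract}

\section{Introduction}

In coalgebra, a type of transition system is described by a set functor $F$,
and a notion of simulation for such systems by a \emph{lax extension} of $F$ to
relations \citep{Lev11,MV15}. If the extension is \emph{normal}, that is,
preserves identity relations, then similarity coincides with behavioural
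equivalence \citep{MV15,Relators}. Normal lax extensions exist well beyond the
classical setting of functors that preserve weak pullbacks \citep{Where}. The
standard example outside that setting is the monotone neighbourhood functor
$\M$, whose coalgebras underlie monotone modal logic and game logic
\citep{HK04}.

A functor may have many normal lax extensions. They all describe the same
equivalence, but a larger extension accepts more relations as proofs of
equivalence. \citet{Relators} showed that there is a greatest normal lax
extension whenever the functor preserves inverse images, and thereby found a
more permissive notion of bisimulation for labelled transition systems. This
leaves open whether the hypothesis is needed. Does every functor with a normal
lax extension have a greatest one? Does $\M$, which fails to preserve inverse
images?

We answer both questions negatively, using the central idea of
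\citet{Pointfree}. They show that a lax extension can be recovered, by the
Kantorovich construction, from predicate liftings that are read off from the
preorders it induces on the sets $F(2^\kappa)$. We run this construction with
flat lattices in place of the lattices $2^\kappa$. Flat lattices still detect
normality, and they leave room to enlarge the preorders. When inverse images
are not preserved, this can be done in incompatible ways.

\subsection{Main contributions}

Throughout, functors are normalized at the empty set in the usual way
(Section~\ref{sec:functors}). We write $F^A$ for the functor $X\mapsto(FX)^A$,
whose coalgebras are $F$-systems with labels in $A$. Our first result is an
exact criterion for labelled systems.

\begin{theorem}\label{thm:main}
For a set functor $F$, the following are equivalent.
\begin{enumerate}[(i)]
\item $F$ preserves inverse images.
\item For every set $A$, the functor $F^A$ has a greatest normal lax extension.
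\item For every set $A$, the functor $F^A$ has a greatest symmetric normal lax
extension.
\end{enumerate}
If $F$ is finitary, then in (ii) and (iii) one may instead fix any one set $A$
with at least two elements.
\end{theorem}

It follows that no weaker limit preservation condition guarantees a greatest
normal lax extension (Corollary~\ref{cor:limits}). The number two in the theorem
cannot be lowered (Example~\ref{ex:clique}), so the unlabelled functor $\M$
needs its own argument. Here we obtain a classification.

\begin{theorem}\label{thm:M}
The monotone neighbourhood functor has exactly four maximal normal lax
extensions, and every normal lax extension lies below one of them. Exactly two
of the four are symmetric, and every symmetric normal lax extension lies below
one of these two.
\end{theorem}

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tests} sets up the
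Kantorovich construction in the form we need. In Section~\ref{sec:null} we
identify information that every normal lax extension must respect. This yields a
short proof of the closest earlier result, which supplies the implication from
(i) to (ii) above.

\begin{theorem}[\citealp{Relators}]\label{thm:known}
A set functor that preserves inverse images has a greatest normal lax extension.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:conflict} and
Theorem~\ref{thm:M} in Section~\ref{sec:M}. The latter complements work of
\citet{Sch23}, who determined the \emph{least} lax extension of $\M$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relations and set functors}\label{sec:functors}

We write $r\colon X\rto Y$ for a relation, $r^\circ$ for its converse, $r[S]$
for the image of $S\subseteq X$, and $s\cdot r$ for the composite ``first $r$,
then $s$''. Relations are ordered by inclusion, and functions are identified
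with their graphs. The chain $\{0<1\}$ is denoted by $2$, the characteristic map
of $S\subseteq X$ by $\chi_S\colon X\to2$, and the map to a singleton by $!$.

All set functors are assumed to preserve finite intersections, that is,
pullbacks of two injections. This can always be arranged by changing the functor
only on the empty set and on empty maps \citep{Trn71}, which does not affect its
coalgebras. Such a functor preserves injections, and for $S\subseteq X$ we regard
$FS$ as a subset of $FX$. The functor \emph{preserves inverse images} if
$Fg(w)\in FB$ implies $w\in F(g^{-1}B)$, for all $g\colon X\to Y$,
$B\subseteq Y$ and $w\in FX$. It is \emph{finitary} if every $w\in FX$ lies in
$FS$ for some finite $S\subseteq X$.

\subsection{Lax extensions}

A \emph{lax extension} $L$ of $F$ assigns to each $r\colon X\rto Y$ a relation
$Lr\colon FX\rto FY$, subject to
\begin{enumerate}[(L1)]
\item $r\le r'$ implies $Lr\le Lr'$;
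\item $Ls\cdot Lr\le L(s\cdot r)$;
\item $Ff\le Lf$ and $(Ff)^\circ\le L(f^\circ)$ for every function $f$.
\end{enumerate}
It is \emph{normal} if $L1_X=1_{FX}$ for all $X$, and \emph{symmetric} if it
equals its dual $L^\circ$, given by $L^\circ r=(L(r^\circ))^\circ$. An
\emph{$L$-simulation} between coalgebras $\xi\colon X\to FX$ and
$\zeta\colon Y\to FY$ is a relation $r$ with
$r\le\zeta^\circ\cdot Lr\cdot\xi$.

Lax extensions are ordered pointwise and are closed under class-indexed meets.
If $L$ is normal, then so are $L^\circ$ and the symmetric extension
$L\wedge L^\circ$. In particular, a greatest normal lax extension is symmetric.
We call two lax extensions \emph{incompatible} if no normal lax extension lies
above both.

Every lax extension satisfies
\begin{equation}\label{eq:nat}
L(g^\circ\cdot r\cdot f)=(Fg)^\circ\cdot Lr\cdot Ff
\end{equation}
for functions $f,g$ \citep[Section~III.1.4]{HST14}. For normal $L$ this gives
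\begin{equation}\label{eq:difun}
L(g^\circ\cdot f)=(Fg)^\circ\cdot Ff.
\end{equation}

For a preordered set $(P,\le)$, the relation ${\le_L}=L({\le})$ is a preorder on
$FP$. By (L1) and \eqref{eq:nat}, $F$ sends monotone maps to $\le_L$-monotone
maps. If $L$ is symmetric, it also sends order-reversing maps to order-reversing
maps. If $f\le g\colon Z\to P$ pointwise, then
$1_Z\le g^\circ\cdot{\le}\cdot f$, and therefore
\begin{equation}\label{eq:pointwise}
Ff(w)\le_L Fg(w)\qquad\text{for all }w\in FZ.
\end{equation}

\section{From Tests to Lax Extensions}\label{sec:tests}

By the Yoneda lemma, a $\kappa$-ary predicate lifting is a subset of
$F(2^\kappa)$. We replace $2^\kappa$ by a complete lattice, and a family of such
subsets by the preorder it defines. The resulting construction is a variant of
the Kantorovich extension \citep{BBKK18,WS20,Pointfree} and is close to
codensity lifting \citep{KSU18}.

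\begin{definition}
A \emph{test} for $F$ is a complete lattice $P$ together with a preorder
$\sqsubseteq$ on $FP$ such that $Ff(w)\sqsubseteq Fg(w)$ whenever
$f\le g\colon Z\to P$ and $w\in FZ$.

For $r\colon X\rto Y$, an \emph{$r$-pair} consists of maps $h\colon X\to P$ and
$k\colon Y\to P$ with $r\le k^\circ\cdot{\le}\cdot h$. The \emph{Kantorovich
extension} of the test is given by
\[
Kr=\bigwedge_{(h,k)\text{ an $r$-pair}}(Fk)^\circ\cdot{\sqsubseteq}\cdot Fh.
\]
\end{definition}

\begin{proposition}\label{prop:K}
Let $K$ be the Kantorovich extension of a test $(P,\sqsubseteq)$.
\begin{enumerate}[(1)]
\item $K$ is a lax extension.
\item A lax extension $L$ satisfies $L\le K$ if and only if $\le_L$ is contained
in $\sqsubseteq$ on $FP$.
\item For a preordered set $X$ and $v,w\in FX$, we have $v\le_K w$ if and only
if $Fj(v)\sqsubseteq Fj(w)$ for all monotone $j\colon X\to P$.
\item If $P$ has an order-reversing involution $\sigma$ such that $F\sigma$
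reverses $\sqsubseteq$, then $K$ is symmetric.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r\colon X\rto Y$ and $h\colon X\to P$, put
$(r_*h)(y)=\bigvee\{h(x)\mid x\mathrel r y\}$.

(1) Condition (L1) is clear. If $(h,k)$ is an $(s\cdot r)$-pair, then $(h,r_*h)$
is an $r$-pair and $(r_*h,k)$ is an $s$-pair, so (L2) follows by transitivity.
For a function $f$, an $f$-pair satisfies $h\le k\cdot f$ and an $f^\circ$-pair
satisfies $h\cdot f\le k$. Thus (L3) follows from the definition of a test.

(2) Since $(1_P,1_P)$ is a $\le$-pair, $\le_K$ is contained in $\sqsubseteq$.
This proves necessity. Conversely, (L1) and \eqref{eq:nat} give
$Lr\le(Fk)^\circ\cdot{\le_L}\cdot Fh$ for every $r$-pair $(h,k)$.

(3) Let $r$ be the preorder of $X$. If $j$ is monotone, then $(j,j)$ is an
$r$-pair. If $(h,k)$ is any $r$-pair, then $j=r_*h$ is monotone and
$h\le j\le k$. Hence $Fh(v)\sqsubseteq Fj(v)$ and $Fj(w)\sqsubseteq Fk(w)$.

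(4) The pair $(k,h)$ is an $r^\circ$-pair if and only if
$(\sigma\cdot h,\sigma\cdot k)$ is an $r$-pair.
\end{proof}

\begin{remark}
By \eqref{eq:pointwise}, every lax extension $L$ yields tests $(P,\le_L)$. For
$P=(2^\kappa,\supseteq)$, the Moss liftings of $L$ are principal down-sets of
$\le_L$, and the representation theorem of \citet{Pointfree} shows that $L$ is
the meet of the Kantorovich extensions of these tests. Using fewer tests, or
coarser ones, produces lax extensions above $L$.
\end{remark}

The \emph{flat lattice} $\fl Y$ is obtained from the antichain $Y$ by adjoining
a least element $\bot$ and a greatest element $\top$. From now on, $\sigma$ is
the involution of $\fl Y$ that fixes $Y$ and exchanges $\bot$ and $\top$. A test
on $\fl Y$ is \emph{discrete} if its restriction to $FY$ is equality. By
\eqref{eq:nat}, the restriction of $\le_L$ to $FY$ is $L1_Y$. Hence
Proposition~\ref{prop:K}(2) gives the following.

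\begin{corollary}\label{cor:normal}
Suppose that a discrete test on $\fl Y$ is given for every set $Y$. Then the
meet of their Kantorovich extensions is a normal lax extension.
\end{corollary}

We will build tests that consult a given preorder only on part of the set.

\begin{definition}
Let $U,D\subseteq W$, and let $R$ be a relation that restricts to a preorder on
$U\cap D$. The \emph{guarded preorder} $[U,D;R]$ on $W$ relates $w$ to $w'$ if
\[
w\in U\Rightarrow w'\in U,\qquad
w'\in D\Rightarrow w\in D,\qquad\text{and}\qquad
w,w'\in U\cap D\Rightarrow w\mathrel R w'.
\]
\end{definition}

This relation is transitive because, by the first two conditions, an element
between two elements of $U\cap D$ lies in $U\cap D$. An involution of $W$ that
exchanges $U$ and $D$ and reverses $R$ also reverses $[U,D;R]$.

\section{Null Sets and Inverse Images}\label{sec:null}

\begin{definition}
A set $S\subseteq X$ is \emph{null} for $w\in FX$ if $F\chi_S(w)\in F\{0\}$. A
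point $x$ is null if $\{x\}$ is.
\end{definition}

A set $S$ is null for $Fg(w)$ if and only if $g^{-1}S$ is null for $w$. If
$w\in F(X\setminus S)$, then $S$ is null for $w$, and the converse holds when
$F$ preserves inverse images. Part (4) of the next lemma is the preservation of
1/4-iso pullbacks established by \citet{Where}.

\begin{lemma}\label{lem:null}
Let $N$ be a normal lax extension of $F$.
\begin{enumerate}[(1)]
\item If $w\in F(Y\cup\{\top\})$ and $s\in FY$ satisfy $w\le_N s$ in $F\fl Y$,
then $w=s$.
\item Let $P$ be preordered and $w\le_N w'$ in $FP$. Every up-set that is null
for $w'$ is null for $w$. Every down-set that is null for $w$ is null for $w'$.
\item Subsets of null sets are null.
\item Suppose that $g\colon X\to Y$ restricts to a bijection $g^{-1}B\to B$.
Then $Fg(w)\in FB$ implies $w\in F(g^{-1}B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that inclusions $m\colon S\to P$ and $i\colon T\to P$ satisfy
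$i^\circ\cdot{\le}\cdot m=i^\circ\cdot m$. By \eqref{eq:nat} and
\eqref{eq:difun}, if $w\in FS$ lies $\le_N$-below $s\in FT$, then $w=s$. Taking
$S=Y\cup\{\top\}$ and $T=Y$ proves (1). Taking $S=P=2$ and $T=\{0\}$ shows that
$F\{0\}$ is a down-set of $F2$.

The first claim of (2) follows because up-sets have monotone characteristic
maps. The second is the first for $N^\circ$ and the opposite order. Claim (3)
follows from \eqref{eq:pointwise}, since $S'\subseteq S$ implies
$\chi_{S'}\le\chi_S$.

For (4), let $j\colon B\to Y$ be the inclusion. The relation $i=g^\circ\cdot j$
is a function $B\to X$ with image $g^{-1}B$, and \eqref{eq:difun} gives
$(Fg)^\circ\cdot Fj=Fi$.
\end{proof}

The known positive result now follows from a single family of tests.

\begin{proof}[Proof of Theorem~\ref{thm:known}]
In $F\fl Y$, put $U=F(Y\cup\{\top\})$ and $D=F(Y\cup\{\bot\})$, so that
$U\cap D=FY$. We check that $[U,D;=]$ is a test. Let $f\le g\colon Z\to\fl Y$
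and $w\in FZ$. If $Ff(w)\in U$, then
\[
w\in F\bigl(f^{-1}(Y\cup\{\top\})\bigr)\subseteq
F\bigl(g^{-1}(Y\cup\{\top\})\bigr),
\]
so $Fg(w)\in U$. The condition for $D$ is dual. If both images lie in $FY$, then
$w\in F(f^{-1}Y\cap g^{-1}Y)$. Since $f$ and $g$ agree on this intersection, the
images are equal.

By Corollary~\ref{cor:normal}, these tests define a normal lax extension $G$.
Now $U$ and $D$ consist of the elements for which $\bot$ and $\top$,
respectively, are null. So for every normal lax extension $N$,
Lemma~\ref{lem:null}(2) shows that $\le_N$ is contained in $[U,D;=]$. Hence
$N\le G$ by Proposition~\ref{prop:K}(2).
\end{proof}

This argument fails when an element can depend on a point that is null for it.

\begin{definition}
A \emph{defect} of $F$ on a set $Z$ is an element $f\in F(Z+\{u\})$ such that
$u$ is null for $f$ but $f\notin FZ$. It is \emph{finite} if $Z$ is finite.
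\end{definition}

\begin{lemma}\label{lem:defect}
Suppose that $F$ has a normal lax extension.
\begin{enumerate}[(1)]
\item If $F$ does not preserve inverse images, then it has a defect. If $F$ is
moreover finitary, then it has a finite defect.
\item If $f$ is a defect on $Z$, then $|Z|\ge2$, and for no $x\in Z$ is
$(Z+\{u\})\setminus\{x\}$ null for $f$.
\item Let $f$ be a finite defect on $Z$, with $|Z|$ as small as possible. Then
$|Z|=2$, or no point of $Z$ is null for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $g\colon X\to Y$, $B\subseteq Y$ and $w\in FX$ with $Fg(w)\in FB$
and $w\notin FZ$, where $Z=g^{-1}B$. Then $X\setminus Z$ is null for $w$. Let
$f$ be the image of $w$ under the map $X\to Z+\{u\}$ that collapses
$X\setminus Z$ to $u$. Then $u$ is null for $f$, and $f\notin FZ$ by
Lemma~\ref{lem:null}(4). If $F$ is finitary, then $f\in F(Z'+\{u\})$ for a
finite $Z'\subseteq Z$, and $f$ is a defect on $Z'$.

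(2) If $Z=\emptyset$, then $F\chi_{\{u\}}(f)\in F\{0\}\cap F\{1\}=F\emptyset$,
so $f\in F\emptyset$, a contradiction. If the complement of $x\in Z$ were null,
then Lemma~\ref{lem:null}(4), applied to its characteristic map and $B=\{0\}$,
would give $f\in F\{x\}\subseteq FZ$. Since $u$ is null, this also excludes
$Z=\{x\}$.

(3) Suppose that $x,y,y'\in Z$ are distinct and that $x$ is null for $f$. Let
$f_1$ be the image of $f$ under the map that sends $y'$ to $y$ and fixes the
other points. Both $x$ and $u$ are null for $f_1$, and by minimality
$f_1\in F(Z\setminus\{y'\})$. The maps $\chi_{\{x,u\}}$ and $\chi_{\{x\}}$ agree
on $Z\setminus\{y'\}$, so $\{x,u\}$ is null for $f_1$, and hence for $f$.

Now let $f_2$ be the image of $f$ under the map that sends $x$ to $u$ and fixes
the other points. Then $u$ is null for $f_2$, so $f_2\in F(Z\setminus\{x\})$ by
minimality. Lemma~\ref{lem:null}(4) gives $f\in F(Z\setminus\{x\})$, a
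contradiction.
\end{proof}

\section{From Defects to Incompatible Extensions}\label{sec:conflict}

In this section, $N$ is a symmetric normal lax extension of $F$, and $H=F^A$.
We write $\le$ for $\le_N$ on $F\fl Y$, and also for the componentwise preorder
on $H\fl Y$. A set is null for an element of $HX$ if and only if it is null for
every component.

For each label $a\in A$ we construct a lax extension of $H$ that gives priority
to $a$. Consider the following subsets of $H\fl Y$:
\begin{align*}
U&=\{w\mid\bot\text{ is null for }w\},&
U_a&=\{w\mid s\le w_a\text{ for some }s\in FY\},\\
D&=\{w\mid\top\text{ is null for }w\},&
D_a&=\{w\mid w_a\le s\text{ for some }s\in FY\}.
\end{align*}
Define
\[
{\sqsubseteq_a}=\bigl[\,U,D;\,[U_a,D_a;\le]\,\bigr].
\]

\begin{proposition}\label{prop:La}
Each $(\fl Y,\sqsubseteq_a)$ is a discrete test for $H$. The meet $L_a$ of the
Kantorovich extensions of these tests, over all $Y$, is a symmetric normal lax
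extension of $H$.
\end{proposition}

\begin{proof}
With respect to $\le$, the sets $U$ and $U_a$ are up-sets and the sets $D$ and
$D_a$ are down-sets; for $U$ and $D$ this is Lemma~\ref{lem:null}(2). So
$\sqsubseteq_a$ contains $\le$, and is a test by \eqref{eq:pointwise}. All four
sets contain $HY$. Hence $\sqsubseteq_a$ agrees on $HY$ with $\le$, which is
equality there. Since $N$ is symmetric, $H\sigma$ reverses $\le$. It exchanges
$U$ with $D$ and $U_a$ with $D_a$, so it reverses $\sqsubseteq_a$. Now apply
Corollary~\ref{cor:normal} and Proposition~\ref{prop:K}(4).
\end{proof}

Fix two distinct labels $1,2\in A$ and a defect $f$ on $Z$. We use the following
notation for substitution. For $g\colon Z\to Y$, put
$f_g=F(g+1)(f)\in F(Y+\{u\})$. For $d\in F(Y+\{u\})$, a set $W\supseteq Y$ and
$p\in W$, let $d[p]\in FW$ be the image of $d$ under the map that fixes $Y$ and
sends $u$ to $p$. Thus $d[p]=d$ if $d\in FY$. Finally, let $e(x)\in FX$ be the
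image of $f$ under the constant map with value $x\in X$.

By Lemmas~\ref{lem:defect}(2) and~\ref{lem:null}(3), the whole set $Z+\{u\}$ is
not null for $f$. Therefore
\begin{equation}\label{eq:e}
S\text{ is null for }e(x)\iff x\notin S.
\end{equation}
If $g$ is constant with value $y$, then $g+1$ factors through $\chi_{\{u\}}$.
Since $u$ is null, $f_g\in F\{y\}$, and so
\begin{equation}\label{eq:const}
f_g=f_g[y]=e(y).
\end{equation}

\begin{definition}
Let $X\supseteq Z$. An element $t\in HX$ is \emph{adapted} to $f$ if
\begin{enumerate}[({A}1)]
\item a set $S\subseteq X$ is null for $t$ if and only if $S\cap Z=\emptyset$;
\item for every $x\in Z$, either $\{x,u\}$ is not null for $f$, or $x$ is not
null for some $t_b$ with $b\notin\{1,2\}$;
\item for every $g\colon X\to W$ with $f_{g|Z}\in FW$, we have
$Fg(t_1)=Fg(t_2)=f_{g|Z}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:conflict}
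Let $t\in HX$ be adapted to $f$, and define $z\in H\fl X$ by
\[
z_1=f[\top],\qquad z_2=f[\bot],\qquad z_b=t_b\quad(b\notin\{1,2\}).
\]
Then $t\le_{L_1}z\le_{L_2}t$. Consequently, if two distinct adapted elements of
$HX$ agree outside $\{1,2\}$, then $L_1$ and $L_2$ are incompatible.
\end{lemma}

\begin{proof}
Let $j\colon\fl X\to\fl Y$ be monotone, and put $w=Hj(t)$ and $w'=Hj(z)$. By
Proposition~\ref{prop:K}(3), to prove $t\le_{L_1}z$ it suffices to show
$w\sqsubseteq_1w'$. We check the three conditions of the outer guard.

Suppose that $w\in U$. By (A1), $\bot\notin j[Z]$. The elements $w'_1$ and
$w'_2$ are images of $f$ under maps for which the preimage of $\bot$ is
contained in $\{u\}$. So $\bot$ is null for both. The remaining components of
$w'$ are those of $w$, and hence $w'\in U$.

Suppose that $w\notin D$. By (A1), $j(x)=\top$ for some $x\in Z$, and then also
$j(\top)=\top$. By (A2) and Lemma~\ref{lem:null}(3), the point $\top$ fails to
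be null for $w'_1$ or for some $w'_b$ with $b\notin\{1,2\}$. Hence
$w'\notin D$.

Suppose that $w,w'\in U\cap D$. By (A1), $j$ restricts to a map
$g\colon Z\to Y$, and
\[
w'_1=f_g[j(\top)],\qquad w'_2=f_g[j(\bot)].
\]
If $f_g\in FY$, then (A3), applied to $j|X\colon X\to\fl Y$, gives $w=w'$.
Otherwise $g$ is not constant, by \eqref{eq:const}. Then $j(\top)$ lies above
two distinct points of $Y$, so $j(\top)=\top$ and $w'_1=f_g[\top]$. For any
$y\in Y$ we have $f_g[y]\le f_g[\top]$ by \eqref{eq:pointwise}, so $w'\in U_1$.
Since $f_g\notin FY$, Lemma~\ref{lem:null}(1) gives $w'\notin D_1$. An element
of $U_1\setminus D_1$ lies above every element in the preorder
$[U_1,D_1;\le]$. Thus $w\sqsubseteq_1w'$.

The definition of adaptedness is symmetric in the labels $1$ and $2$.
Exchanging them therefore gives $t\le_{L_2}H\sigma(z)$. Since $L_2$ is symmetric
and $H\sigma(t)=t$, it follows that $z\le_{L_2}t$.

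Finally, adapted elements $t\ne t'$ that agree outside $\{1,2\}$ determine the
same $z$. Every lax extension $L$ above $L_1$ and $L_2$ then satisfies
$t\le_L z\le_L t'$. So $L1_X$ relates $t$ to $t'$, and $L$ is not normal.
\end{proof}

\begin{theorem}\label{thm:conflict}
Suppose that $F$ has a normal lax extension and a defect on $Z$. If
$|A|\ge|Z|+2$, or if $Z$ is finite and $|A|\ge2$, then $F^A$ has two
incompatible symmetric normal lax extensions.
\end{theorem}

\begin{proof}
Symmetrizing gives an extension $N$ as required in this section. By
Lemma~\ref{lem:defect}(3), we can choose a defect $f$, on a set again called
$Z$, so that one of the following holds:
\begin{enumerate}[(a)]
\item $|A|\ge|Z|+2$;
\item no point of $Z$ is null for $f$;
\item $|Z|=2$.
\end{enumerate}
In each case we exhibit adapted elements $t\ne t'$ as in
Lemma~\ref{lem:conflict}.

In cases (a) and (b), choose a map $b\mapsto x_b$ from $A\setminus\{1,2\}$ to
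$Z$, surjective in case (a). Let $X=Z+\{c,c'\}$ and put
\[
t_1=t_2=f[c],\qquad t'_1=t'_2=f[c'],\qquad t_b=t'_b=e(x_b).
\]
A set disjoint from $Z$ is null for all these components. Every $x\in Z$ is
non-null for some $e(x_b)$ in case (a), and for $f$ in case (b). Together with
Lemma~\ref{lem:null}(3), this gives (A1) and (A2). Condition (A3) holds because
$Fg(f[c])=f_{g|Z}[g(c)]$, and likewise for $c'$. If $f[c]=f[c']$, then the map
that fixes $Z$, sends $c$ to $u$ and sends $c'$ to some $x\in Z$ would give
$f=f[x]\in FZ$. Hence $t\ne t'$.

In case (c), let $X=Z=\{x,y\}$ and put
\[
(t_1,t_2)=(e(x),e(y)),\qquad(t'_1,t'_2)=(e(y),e(x)),\qquad t_b=t'_b=e(x).
\]
By \eqref{eq:e}, condition (A1) holds and $t\ne t'$. Condition (A2) follows from
Lemma~\ref{lem:defect}(2). For (A3), let $g\colon X\to W$. If $g$ is constant,
apply \eqref{eq:const}. Otherwise $g$ has a left inverse, so $f_g\in FW$ would
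imply $f\in FZ$, and there is nothing to check.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ preserves inverse images, then so does $F^A$. Hence (i) implies (ii) by
Theorem~\ref{thm:known}. For each $A$, a greatest normal lax extension is
symmetric, so (ii) implies (iii).

Assume (iii), or assume that $F$ is finitary and that (iii) holds for one set
$A$ with $|A|\ge2$. For nonempty $A$, a normal lax extension of $F^A$ restricts
along the diagonal $F\to F^A$ to one of $F$. If $F$ did not preserve inverse
images, then Lemma~\ref{lem:defect}(1) and Theorem~\ref{thm:conflict} would
contradict the assumption.
\end{proof}

\begin{remark}
The normalization at the empty set is needed. The functor that sends
$\emptyset$ to $\emptyset$ and all other sets to a singleton has a unique lax
extension, which is normal. It is isomorphic to its nonempty powers, but it does
not preserve the intersection of two disjoint nonempty subsets.
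\end{remark}

\section{Monotone Neighbourhoods}\label{sec:M}

The set $\M X$ consists of the upward closed families $\alpha$ of subsets of
$X$, and $\M g(\alpha)=\{B\mid g^{-1}B\in\alpha\}$. We call $\alpha$
\emph{trivial} if it is empty or contains all subsets. The element
$\M!(\alpha)$ records whether $\alpha$ is empty, full or nontrivial. Define the
\emph{weight} of $S\subseteq X$ by
\[
\omega_\alpha(S)=[S\in\alpha]+[X\setminus S\notin\alpha]\in\{0,1,2\},
\]
where brackets denote truth values. The two summands are the usual box and
diamond modalities, and both are monotone in $S$. We have
\[
\omega_\alpha(X\setminus S)=2-\omega_\alpha(S),\qquad
\omega_{\M g(\alpha)}(B)=\omega_\alpha(g^{-1}B).
\]
A set has weight $1$ exactly when it and its complement are both in $\alpha$ or
both outside $\alpha$. For trivial $\alpha$, all weights are $1$. For nontrivial
$\alpha$, the null sets are exactly the sets of weight $0$.

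\begin{definition}
A pair $(S,T)$ of subsets is \emph{critical} for $\alpha$ if the sets
$S\cap T$, $S$, $T$, $S\cup T$ have weights $0,1,1,2$. Its \emph{type} is
$[S\in\alpha]+[T\in\alpha]$.

A preorder $\preceq$ on $\{0,1,2\}$ is \emph{admissible} if $0$ and $2$ are
incomparable. For such a preorder and $r\colon X\rto Y$, let $L_\preceq r$
relate $\alpha\in\M X$ to $\beta\in\M Y$ if
\begin{enumerate}[(M1)]
\item $\M!(\alpha)=\M!(\beta)$, and $\omega_\alpha(S)\le\omega_\beta(r[S])$ for
all $S\subseteq X$;
\item whenever $(S,T)$ is critical of type $i$ for $\alpha$ and $(S',T')$ is
critical of type $j$ for $\beta$, with $r[S]\subseteq S'$ and
$r[T]\subseteq T'$, we have $i\preceq j$.
\end{enumerate}
\end{definition}

An admissible preorder contains at most one of $0\preceq1$ and $1\preceq2$, and
at most one of $2\preceq1$ and $1\preceq0$. Choosing one from each pair gives
the four maximal admissible preorders:
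\begin{equation}\label{eq:four}
0\prec1\succ2,\qquad0\succ1\prec2,\qquad0\sim1,\qquad1\sim2.
\end{equation}
The last two are equivalence relations. We will show that these four preorders
give the maximal normal lax extensions.

Let $P=\{\bot,x,y,\top\}$ be the flat lattice on $\{x,y\}$, and put
$p=\{x,\top\}$ and $q=\{y,\top\}$. The up-sets of $P$ are $\emptyset$,
$p\cap q$, $p$, $q$, $p\cup q$ and $P$. We call $\alpha\in\M P$ \emph{critical of
type $i$} if $(p,q)$ is critical of type $i$ for $\alpha$. Examples of types
$0$, $1$ and $2$ are
\begin{align*}
\alpha_0&=\{S\mid\{x,y\}\subseteq S\},\\
\alpha_1&=\{S\mid\{x,\top\}\subseteq S\text{ or }\{y,\bot\}\subseteq S\},\\
\alpha_2&=\{S\mid S\cap\{x,y\}\ne\emptyset\}.
\end{align*}
Both $\alpha_0$ and $\alpha_2$ lie in $\M\{x,y\}$. The involution $\sigma$ maps
$p$, $q$, $p\cap q$, $p\cup q$ to the complements of $q$, $p$, $p\cup q$,
$p\cap q$, respectively. Hence $\M\sigma$ preserves criticality and types.

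\begin{lemma}\label{lem:Mnormal}
For admissible $\preceq$, the assignment $L_\preceq$ is a normal lax extension
of $\M$. It is symmetric if $\preceq$ is symmetric.
\end{lemma}

\begin{proof}
On $\M P$, put $\alpha\sqsubseteq\beta$ if
\begin{enumerate}[(T1)]
\item $\M!(\alpha)=\M!(\beta)$, and $\omega_\alpha(E)\le\omega_\beta(E)$ for all
up-sets $E$;
\item if $\alpha$ and $\beta$ are critical of types $i$ and $j$, then
$i\preceq j$.
\end{enumerate}
By (T1), an element between two critical elements is critical. So $\sqsubseteq$
is a preorder. If $f\le g\colon Z\to P$, then $f^{-1}E\subseteq g^{-1}E$ for
every up-set $E$. Both summands of the weight are monotone, and so nested sets
of equal weight have the same membership status. It follows that $\sqsubseteq$
is a test.

Maps $h\colon X\to P$ correspond to pairs of subsets $(h^{-1}p,h^{-1}q)$. Under
this correspondence, the $r$-pairs are the $(S,T)$, $(S',T')$ with
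$r[S]\subseteq S'$ and $r[T]\subseteq T'$. Thus (T1) and (T2) for all $r$-pairs
amount to (M1) and (M2), and $L_\preceq$ is the Kantorovich extension of this
test.

For an up-set $E$ we have
$\omega_{\M\sigma(\alpha)}(E)=2-\omega_\alpha(P\setminus\sigma[E])$, and
$P\setminus\sigma[E]$ is again an up-set. So if $\preceq$ is symmetric, then
$\M\sigma$ reverses $\sqsubseteq$, and Proposition~\ref{prop:K}(4) applies.

For normality, suppose that $L_\preceq1_X$ relates $\alpha$ to $\beta$. Applying
(M1) to sets and their complements gives $\omega_\alpha=\omega_\beta$. If
either family is trivial, then $\alpha=\beta$ by (M1). Otherwise, let $S$ have
weight $1$. The pair $(S,X\setminus S)$ is critical for both families, of type
$2$ or $0$ according to whether $S$ is a member. By (M2) and admissibility,
$S\in\alpha$ if and only if $S\in\beta$. Weights $0$ and $2$ determine
membership, so $\alpha=\beta$.
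\end{proof}

\begin{lemma}\label{lem:Mcover}
Every normal lax extension $L$ of $\M$ lies below $L_\preceq$ for some
admissible $\preceq$. If $L$ is symmetric, then $\preceq$ can be chosen
symmetric.
\end{lemma}

\begin{proof}
Let $\alpha\le_L\beta$ in $\M P$. Since ${\le}$ is contained in
$!^\circ\cdot{!}$, equation \eqref{eq:difun} gives $\M!(\alpha)=\M!(\beta)$. If
the families are trivial, they are equal. Otherwise, for an up-set $E$,
Lemma~\ref{lem:null}(2) shows that $\omega_\beta(E)=0$ implies
$\omega_\alpha(E)=0$, and that $\omega_\alpha(E)=2$ implies
$\omega_\beta(E)=2$. Thus (T1) holds.

Next, let $\alpha$ and $\beta$ be critical and agree on the membership of $p$
and of $q$. We claim that they are $\le_L$-equivalent. The argument is the
standard coupling construction for $\M$ \citep[cf.][]{SV10,Sch23}. The two
families have the same weights on up-sets, so they contain the same up-sets and
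the same down-sets. Let $R\subseteq P\times P$ be the order relation, with its
surjective projections $\pi_1\le\pi_2$. Let $\gamma\in\M R$ be generated by the
sets $\pi_1^{-1}S$ for $S\in\alpha$ and $\pi_2^{-1}T$ for $T\in\beta$.

If $\pi_1^{-1}S'$ contains $\pi_1^{-1}S$, then $S'\supseteq S$. If it contains
$\pi_2^{-1}T$, then $S'$ contains the down-closure of $T$, which belongs to
$\beta$ and hence to $\alpha$. Therefore $\M\pi_1(\gamma)=\alpha$, and dually
$\M\pi_2(\gamma)=\beta$. By \eqref{eq:pointwise}, $\alpha\le_L\beta$. Exchanging
$\alpha$ and $\beta$ proves the claim.

Put $i\preceq j$ if there are critical elements $\alpha\le_L\beta$ of types $i$
and $j$. This relation is reflexive. Let $\tau$ be the automorphism of $P$ that
exchanges $x$ and $y$. Then $\M\tau$ preserves $\le_L$, criticality and types.
By the claim, two critical elements of the same type are equivalent, possibly
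after applying $\M\tau$ to one of them. Hence $\preceq$ is transitive. Critical
elements of types $0$ and $2$ are equivalent to $\alpha_0$ and $\alpha_2$,
respectively, and these are incomparable because $L$ is normal. So $\preceq$ is
admissible. If $L$ is symmetric, then $\M\sigma$ reverses $\le_L$, so $\preceq$
is symmetric.

By construction, $\alpha\le_L\beta$ also implies (T2). Hence $L\le L_\preceq$ by
Proposition~\ref{prop:K}(2).
\end{proof}

\begin{lemma}\label{lem:Mconflict}
The lax extensions given by the four preorders in \eqref{eq:four} are pairwise
incompatible.
\end{lemma}

\begin{proof}
Let $r\colon\{x,y\}\rto P$ and $s\colon P\rto\{x,y\}$ be the restrictions of the
order of $P$, so that $s\cdot r=1_{\{x,y\}}$. Let $i\in\{0,2\}$ and regard
$\alpha_i$ as an element of $\M\{x,y\}$. We claim that
\begin{equation}\label{eq:steps}
\alpha_i\mathrel{(L_\preceq r)}\alpha_1\iff i\preceq1,\qquad
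\alpha_1\mathrel{(L_\preceq s)}\alpha_i\iff1\preceq i.
\end{equation}
All three families are nontrivial. For $\alpha_i$, the weight of a set is its
cardinality. For $\alpha_1$, sets with at most one point have weight $0$, sets
with two points have weight $1$, and larger sets have weight $2$. The relation
$r$ sends sets of sizes $1$ and $2$ to sets of sizes $2$ and $3$. The relation
$s$ sends sets of size $2$ to nonempty sets, and larger sets to $\{x,y\}$. So
(M1) holds in both cases.

Up to order, the only critical pair for $\alpha_i$ is $(\{x\},\{y\})$, of type
$i$. For both $r$ and $s$, the only critical pair for $\alpha_1$ that satisfies
the corresponding inclusions in (M2) is $(p,q)$, of type $1$. This proves
\eqref{eq:steps}.

Given two distinct preorders in \eqref{eq:four}, there is $i\in\{0,2\}$ such
that one contains $i\preceq1$ and the other contains $1\preceq2-i$. By
\eqref{eq:steps} and (L2), if $L$ lies above both extensions, then
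$L1_{\{x,y\}}$ relates $\alpha_i$ to $\alpha_{2-i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
The extension $L_\preceq$ depends monotonically on $\preceq$. By
Lemmas~\ref{lem:Mnormal} and~\ref{lem:Mcover}, the four extensions given by
\eqref{eq:four} are normal, and every normal lax extension lies below one of
them. By Lemma~\ref{lem:Mconflict}, none lies below another, so they are exactly
the maximal ones.

The last two are symmetric. Every symmetric admissible preorder is contained in
$0\sim1$ or in $1\sim2$, so every symmetric normal lax extension lies below one
of these two extensions. In particular, the first two are not symmetric.
\end{proof}

\begin{example}
Combining two maximal extensions already gives an unsound notion of simulation
on four states. Define $\xi\colon X\to\M X$ on $X=\{x,y,c_0,c_2\}$ by taking
$\xi(x)$ empty, $\xi(y)$ full, and $\xi(c_i)=\alpha_i\in\M\{x,y\}$. If $L$ lies
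above two maximal extensions, then $1_X\cup\{(c_i,c_{2-i})\}$ is an
$L$-simulation for some $i\in\{0,2\}$. But $c_0$ and $c_2$ are not behaviourally
equivalent: the set of states without neighbourhoods is a neighbourhood of
$c_2$ and not of $c_0$.
\end{example}

\begin{example}\label{ex:clique}
The \emph{clique functor} $\C\subseteq\M$ consists of the families in which any
two members, equal or not, intersect \citep{Where}. The family of subsets of
$\{x,y,u\}$ with at least two points is a finite defect of $\C$. In particular,
$\C$ does not preserve inverse images.

Condition (T1) alone defines a test for $\C$, whose Kantorovich extension $K$ is
given by (M1). A set belongs to a clique exactly when it has weight $2$, so $K$
is normal. The first paragraph of the proof of Lemma~\ref{lem:Mcover} applies to
every normal lax extension of $\C$. By Proposition~\ref{prop:K}(2), $K$ is
therefore the greatest one. On the other hand, $\C\times\C$ has no greatest
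normal lax extension, by Theorem~\ref{thm:conflict}.
\end{example}

\begin{corollary}\label{cor:limits}
Consider a condition on set functors that requires the preservation, or weak
preservation, of a given class of limits. If it implies the existence of a
greatest normal lax extension, then it implies preservation of inverse images.
No such condition is equivalent to the existence of a greatest normal lax
extension.
\end{corollary}

\begin{proof}
Powers of limit cones are limit cones, and likewise for weak limit cones. So the
condition passes from $F$ to every $F^A$, and the first claim follows from
Theorem~\ref{thm:main}. The second follows from the first and
Example~\ref{ex:clique}.
\end{proof}

\section{Conclusions}

A type of system can have sound and complete notions of bisimulation, given by
normal lax extensions, without having a most permissive one. For finitary types
with at least two labels, a most permissive one exists exactly when the functor
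preserves inverse images, and the same holds for arbitrary types with
sufficiently many labels. For monotone neighbourhood frames there are exactly
two maximal symmetric notions, given explicitly by (M1) and (M2).

Two questions remain. We do not know whether two labels suffice in
Theorem~\ref{thm:main} for functors all of whose defects are infinite. We also
have no intrinsic criterion for an arbitrary unlabelled functor;
Corollary~\ref{cor:limits} shows that it cannot be a limit preservation
condition.

\end{document}
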